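\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\A}{\mathbb A}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\co}{\mathcal O}
\newcommand{\cs}{\mathcal S}
\newcommand{\cg}{\mathcal G}
\newcommand{\tP}{\widetilde P}
\newcommand{\re}{\operatorname{Re}}

\begin{document}

\title[Zeta functions of Clifford quartic forms]
{Global zeta functions and a density theorem for Clifford quartic forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Clifford quartic forms of Kogiso and Sato satisfy local functional
equations, although most of them are not relative invariants of any
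prehomogeneous vector space. We attach a global zeta function to every
non-prehomogeneous Clifford quartic form, over any global field of
characteristic different from two. We prove its meromorphic continuation
and functional equation, and locate its poles. For a form built from $n$
quadratic forms in $m>4n$ variables, we also determine the principal part.
In that range we show, for indefinite forms over $\Q$, that the
coefficients are the densities of lattice points on the level sets.
\end{abstract}

\maketitle

\section{Introduction}

Let $n=p+q$, and put $\varepsilon_i=1$ for $i\le p$ and $\varepsilon_i=-1$
for $i>p$. Let $S_1,\dots,S_n$ be integral symmetric matrices of size $m$
with $S_i^2=1$ and $S_iS_j=-\varepsilon_i\varepsilon_jS_jS_i$ for $i\ne j$.
The polynomial
\begin{equation}\label{eq:form}
\tP(w)=\sum_{i=1}^n\varepsilon_iS_i[w]^2,\qquad S_i[w]={}^twS_iw,
\end{equation}
is called a Clifford quartic form. We will construct Dirichlet series with
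a functional equation from the local densities of $\tP$. We always assume
\begin{equation}\label{eq:hyp}
n\ge5,\qquad m\ge 2n+6 .
\end{equation}
By the classification of Kogiso and Sato \cite{KS}, this holds for every
nonzero Clifford quartic form which is not a relative invariant of a
prehomogeneous vector space. One of the smallest such forms, with $n=5$ and
$m=16$, is
\[
(|x_1|^2+|y_1|^2-|x_2|^2-|y_2|^2)^2-4|x_1\bar y_1+x_2\bar y_2|^2,
\]
where $x_1,x_2,y_1,y_2$ are quaternions.

Put $\lambda=m/4$. For $t\in\Z$, let
\[
M(t)=\prod_{\ell\text{ prime}}\ \lim_{j\to\infty}
\frac{\#\{w\in(\Z/\ell^j\Z)^m\mid \tP(w)=t\}}{\ell^{j(m-1)}},
\qquad
\xi_\pm(s)=\sum_{t\ge1}\frac{M(\pm t)}{t^{s-\lambda+1}} .
\]
We also set
\begin{align*}
\Gamma_*(s)&=2^{4s-2\lambda}\pi^{2\lambda-4s-2}\,
\Gamma(s)\Gamma(s-\tfrac n2+1)\Gamma(s-\lambda+\tfrac n2)
\Gamma(s-\lambda+1)\sin\pi s,\\
U(s)&=\begin{pmatrix}
\sin\pi(s+\frac{q-p}2)&-2\sin\frac{\pi q}2\cos\frac{\pi p}2\\[2pt]
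-2\sin\frac{\pi p}2\cos\frac{\pi q}2&\sin\pi(s+\frac{p-q}2)
\end{pmatrix}.
\end{align*}
The general result, over a global field, is Theorem \ref{thm:main}. Over
$\Q$ it has the following consequence.

\begin{thm}\label{thm:intro}
The product $M(t)$ converges absolutely. The series $\xi_\pm(s)$ converge
for $\re s>\lambda$, continue meromorphically to $\C$, and satisfy
\[
\begin{pmatrix}\xi_+(\lambda-s)\\ \xi_-(\lambda-s)\end{pmatrix}
=\Gamma_*(s)\,U(s)\begin{pmatrix}\xi_+(s)\\ \xi_-(s)\end{pmatrix}.
\]
Each has a simple pole with residue $1$ at $s=\lambda$. The other poles are
among $1$, $\frac n2$, $\lambda-\frac n2+1$, $\frac n2-1$ and
$\lambda-\frac n2$. If $m>4n$, they are simple and the last two do not occur.
If $\tP$ takes only one sign on $\R^m$, then the series, the row and the
column belonging to the other sign are to be omitted from these statements.
\end{thm}

The coefficients have the following meaning.

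\begin{thm}\label{thm:density}
Suppose that $m>4n$. For $t\in\Z$ and $\Psi\in C_c^\infty(\R^m)$,
\[
\lim_{X\to\infty}\frac1{X^{m-4}}\sum_{w\in\Z^m,\ \tP(w)=t}\Psi(w/X)
=M(t)\cdot\lim_{\epsilon\to+0}\frac1{2\epsilon}
\int_{|\tP|<\epsilon}\Psi(w)\,dw .
\]
\end{thm}

The model for these theorems is Siegel's zeta function of an indefinite
quadratic form \cite{Si}. Its coefficients measure the lattice points on
quadrics and are also products of local densities. M.~Sato and Shintani
\cite{SS} extended Siegel's theory to relative invariants of prehomogeneous
vector spaces. There the open orbit accounts for the local functional
equation, and an integral over an arithmetic quotient of the group gives the
global one.

Local functional equations without an open orbit were found by Faraut and
Kor\'anyi \cite{FK} and by Clerc \cite{Cl}. F.~Sato \cite{Sa} explained them
as pull-backs under quadratic maps, and Kogiso and Sato \cite{KS} obtained
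the family \eqref{eq:form} in this way. They raised the question of a global
counterpart. For the forms of Faraut and Kor\'anyi, the fibers of
$w\mapsto(S_i[w])_i$ are compact. In this case Achab \cite{Ac} constructed
zeta functions by counting the lattice points in the fibers. In general the
fibers are not compact, and there is no group large enough to reduce the
count to finitely many orbits. To our recollection, Kogiso and Sato have also
announced work with K.~Tamura on the global question, extending Arakawa's
method \cite{Ar} for Dirichlet series attached to Eisenstein series. We know
of no published account of it and cannot compare it with ours in detail. We
note that the Eisenstein series naturally attached to $\tP$ converges only
for $m>4n$, which excludes the example above.

We define the zeta function from the adelic densities of the level sets, as
in the work of Weil \cite{We2} and Igusa \cite{Ig} on the Siegel formula. The
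Fourier transform in $m$ variables acts on these densities as a composite of
four Fourier transforms in one variable, separated by inversions. The middle
inversion is the one behind the local theory of \cite{Sa,KS}. Our main point
is that the Poisson formula can be applied at each of the four steps. If
$m\le4n$, the two middle sums need not converge, and we use Hecke's device of
a convergence factor. When $\tP$ is semidefinite, our series is the analogue
of the zeta function of a genus, and we do not claim that it equals Achab's.

Theorem \ref{thm:density} rests on an asymptotic formula for the system
$S_i[w]=x_i$ with $m>4n$. The general theorems of Birch \cite{Bi} and Rydin
Myerson \cite{RM} on systems of quadratic forms require more variables. We
leave Theorem \ref{thm:density} open for the finitely many pairs $(n,m)$ with
$m\le4n$.

Section \ref{sec:nt} fixes notation. Section \ref{sec:cl} treats the algebra
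of the forms and their local integrals. We define the global zeta function in
Section \ref{sec:g1}, and prove the summation formula and the main theorem in
Section \ref{sec:g2}. Theorems \ref{thm:intro} and \ref{thm:density} are
proved in Sections \ref{sec:ds} and \ref{sec:dt}.

\section{Notation}\label{sec:nt}

Let $k$ be a global field with ${\rm char}(k)\ne2$, and $\A$ its ring of
adeles. If $k$ is a function field, $q_k$ is the order of its constant field.
For a place $v$, we write $k_v$ for the completion and $|\cdot|_v$ for its
normalized absolute value. If $v$ is finite, $\co_v$ is the ring of integers
and $q_v$ the order of the residue field. The idele norm is $|\cdot|$. We
drop the index $v$ when a single place is under discussion.

Fix a nontrivial character $\psi=\prod\psi_v$ of $\A/k$. We give $k_v$ the
self-dual measure and $k_v^m$ the product measure, and put
$\hat\Phi(y)=\int\Phi(w)\psi({}^twy)\,dw$. The space $\cs(\A^m)$ consists of
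the finite sums of products $\prod\Phi_v$ of Schwartz--Bruhat functions,
where $\Phi_v$ is the characteristic function of $\co_v^m$ for almost all
$v$.

Let $T$ be a nonsingular symmetric matrix over $k_v$. Weil's formula
\cite{We1} states that
\begin{equation}\label{eq:weil}
\int\Phi(w)\psi(\tfrac12T[w])\,dw
=\gamma(T)|\det T|^{-1/2}\int\hat\Phi(y)\psi(-\tfrac12T^{-1}[y])\,dy .
\end{equation}
The index $\gamma$ is a root of unity and is multiplicative in orthogonal
sums. For a form defined over $k$, the product of the local indices is $1$.
For any nonzero multiple of the norm form of a quaternion algebra, $\gamma$
is $1$ if the algebra is split and $-1$ otherwise.

A finite complex measure with integrable Fourier transform has a unique
continuous density. The word \emph{density} refers to this function. We also
recall that $k$ has $O(X^2)$ elements of height at most $X$, so that
\begin{equation}\label{eq:height}
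\sum_{b\in k}\prod_v\max(1,|b|_v)^{-\sigma}<\infty\qquad(\sigma>2).
\end{equation}

\section{Clifford quartic forms and their local integrals}\label{sec:cl}

\subsection{The quadratic maps}
Let $P$ be a nondegenerate quadratic form on $V=k^n$, and put
$(x,u)=P(x+u)-P(x)-P(u)$. Let $S,S'$ be linear maps from $V$ to the symmetric
matrices of size $m$ such that
\begin{equation}\label{eq:cliff}
S'(x)S(x)=P(x),\quad\text{and hence}\quad S'(x)S(u)+S'(u)S(x)=(x,u).
\end{equation}
We continue to assume \eqref{eq:hyp}. Define $Q:k^m\to V$ and the quartic
form $f$ by
\[
(x,Q(w))=\tfrac12S(x)[w],\qquad f(w)=P(Q(w)).
\]
The roles of $S$ and $S'$ are symmetric, and we define $Q',f'$ from $S'$ in
the same way. In the situation of the introduction we take
$P(x)=\sum\varepsilon_ix_i^2$, $S(x)=\sum x_iS_i$ and
$S'(x)=\sum\varepsilon_ix_iS_i$. Then $f=f'=\tP/16$.

\begin{lem}\label{lem:alg}
\begin{enumerate}[{\rm(i)}]
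\item There is $c\in k^\times$ with $\det S(x)=cP(x)^{m/2}$.
\item We have $8\mid m$, and $\gamma(S(x))=1$ for all $x\in k_v^n$ with
$P(x)\ne0$.
\item The differential of $Q$ is surjective wherever $f\ne0$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) The polynomial $\det S$ has degree $m$ and divides $P^m$, and $P$ is
irreducible.

(ii) Put $T=S(x)$. Choose pairwise orthogonal anisotropic vectors
$e_1,\dots,e_4$ orthogonal to $x$. The operators $J_i=T^{-1}S(e_i)$ are
self-adjoint for $T$, and \eqref{eq:cliff} gives
$J_iJ_j+J_jJ_i=-(e_i,e_j)/P(x)$. So $J_1J_2$ and $J_1J_3$ generate a
quaternion algebra $D$, on which the adjoint is the canonical involution.

If $T[w]\ne0$, then $T[dw]=N(d)T[w]$ for $d\in D$. Thus $Dw$ is a
nondegenerate subspace of dimension four, with $D$-stable orthogonal
complement. By induction, every nondegenerate $D$-stable subspace is an
orthogonal sum of multiples of the norm form $N$.

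Over an algebraic closure this applies to the two eigenspaces of the
self-adjoint operator $J_1J_2J_3J_4$, which commutes with $D$. These
eigenspaces are interchanged by $J_4$, so $8\mid m$. Hence $T$ is a sum of an
even number of multiples of $N$, and $\gamma(T)=1$.

(iii) If the differential at $w$ is not surjective, then $S(x)w=0$ for some
$x\ne0$. By \eqref{eq:cliff},
\[
(x,u)(u',Q(w))=\tfrac12\,{}^twS(u')S'(x)S(u)w .
\]
The right side is symmetric in $u,u'$, so $Q(w)$ is a multiple of $x$. Since
$(x,Q(w))=0$, we get $f(w)=0$.
\end{proof}

\subsection{The Gauss transform}
For the rest of this section we fix a place $v$ and a Schwartz--Bruhat
function $\Phi$ on $k_v^m$. We give $k_v^n$ the measure which is self-dual
for $\psi((x,u))$, and put $\|x\|=\max|x_i|$. We call $v$ \emph{good} if the
following conditions hold.
\begin{itemize}
\item The place $v$ is finite, $q_v$ is odd and at least $5^4$, and $\psi_v$
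has conductor $\co_v$.
\item The coefficients of $P,S,S'$ are integral, and $c$ and the determinant
of $(\ ,\ )$ are units.
\item $\Phi$ is the characteristic function of $\co_v^m$.
\end{itemize}

Put
\[
H(x)=\begin{cases}
\max(1,\|x\|,|P(x)|)&\text{$v$ finite},\\
\bigl(1+\sum x_i\bar x_i+P(x)\overline{P(x)}\bigr)^{[k_v:\R]/2}
&\text{$v$ infinite}.
\end{cases}
\]
The involution $x^*=-x/P(x)$ satisfies
\begin{equation}\label{eq:star}
P(x^*)=P(x)^{-1},\qquad H(x^*)=H(x)/|P(x)|,\qquad dx^*=|P(x)|^{-n}dx.
\end{equation}
Since $P$ is a submersion away from $0$, the image under $P$ of the measure
on the shell $Y\le\|x\|\le2Y$ is $\ll Y^{n-2}dt$. At a good place, the image
of the measure on $\|x\|=q_v^i$ is at most $2q_v^{i(n-2)}dt$. So, for real
$\kappa\ge2$, $Y\ge1$ and $i\ge1$,
\begin{equation}\label{eq:shell}
\int_{Y\le\|x\|\le2Y}H^{-\kappa}dx\ll Y^{n-1-\kappa},\qquad
\int_{\|x\|=q_v^i}H^{-\kappa}dx\le4q_v^{i(n-1-\kappa)},
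\end{equation}
where the second bound is for good $v$.

For $\re z\ge0$ we define
\[
G(x)=G_\Phi(x)=\int\Phi(w)\psi((x,Q(w)))\,dw,\qquad g_z(x)=G(x)H(x)^{-z}.
\]
A prime on a function attached to $(S,\Phi)$ will denote the corresponding
function attached to $(S',\hat\Phi)$.

\begin{lem}\label{lem:gauss}
\begin{enumerate}[{\rm(i)}]
\item If $P(x)\ne0$, then $g_z(x)=|c|^{-1/2}|P(x)|^{-\lambda-z}g'_z(x^*)$.
\item We have $g_z\ll H^{-\lambda-\re z}$, locally uniformly in $z$. If $v$
is infinite, the same holds for each derivative of $g_z$. If $v$ is finite,
$g_z$ is periodic under a lattice independent of $z$.
\item If $v$ is good, then $g_z=H^{-\lambda-z}$, and this function is
$\co_v^n$-periodic.
\end{enumerate}
\end{lem}

\begin{proof}
(i) We have $-S(x)^{-1}=S'(x^*)$. The case $z=0$ therefore follows from
\eqref{eq:weil} and Lemma \ref{lem:alg}. The general case follows by
\eqref{eq:star}.

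(ii) Let $u$ run over $0$ and the standard basis of $V$. Since
$P(x+u)-P(x)=(x,u)+P(u)$, we have $\max_u|P(x+u)|\gg H(x)$ when $H(x)$ is
large. Put $\Phi^u(w)=\Phi(w)\psi(-(u,Q(w)))$. By (i),
\[
|G_\Phi(x)|=|G_{\Phi^u}(x+u)|\ll|P(x+u)|^{-\lambda}\|\widehat{\Phi^u}\|_1 .
\]
As $G$ is bounded, $G\ll H^{-\lambda}$. At an infinite place, each derivative
of $G$ is the Gauss transform of another Schwartz function, and each
derivative of $H$ is $\ll H$. At a finite place, both $G$ and $H$ are
periodic under a small lattice.

(iii) The functions $G$ and $H$ are $\co_v^n$-periodic, and $G=G'=1$ on
$\co_v^n$. Let $x\notin\co_v^n$. After adding a basis vector if necessary, we
may assume that $|P(x)|\ge\|x\|$. Then $x^*\in\co_v^n$, and (i) gives
$G(x)=|P(x)|^{-\lambda}=H(x)^{-\lambda}$.
\end{proof}

\subsection{Oscillatory integrals}
Let $\chi$ be a compactly supported Schwartz--Bruhat function on $k_v^n$
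which equals $1$ near $0$. We define
\[
A(b)=\int\Phi(w)\psi(bf(w))\,dw,\qquad
B_z(b)=\lim_{\epsilon\to0}\int g_z(x)\chi(\epsilon x)\psi(bP(x))\,dx .
\]

\begin{prop}\label{prop:B}
For $b\ne0$ the limit $B_z(b)$ exists and is independent of $\chi$. It is
continuous on $\re z\ge0$ and holomorphic on $\re z>0$. Locally uniformly in
$z$,
\begin{equation}\label{eq:Bbound}
B_z(b)\ll|b|^{-n/2}\min(1,|b|)^{9/4}.
\end{equation}
If $v$ is good, the implied constant is $1$, and $B_z=1$ on $\co_v^\times$.
Moreover,
\begin{equation}\label{eq:AB}
B_0(b)=\gamma(bP)|b|^{-n/2}A(-1/b).
\end{equation}
\end{prop}

\begin{proof}
For a Schwartz--Bruhat function $\varphi$ on $k_v^n$, Weil's formula reads
\begin{equation}\label{eq:weilV}
\int\varphi(x)\psi(bP(x))\,dx
=\gamma(bP)|b|^{-n/2}\int\hat\varphi(u)\psi(-P(u)/b)\,du,
\end{equation}
where $\hat\varphi$ is taken with respect to $\psi((x,u))$. Our assumption
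\eqref{eq:hyp} says exactly that
\begin{equation}\label{eq:hyp2}
\max(0,\,n-1-\lambda)\le\tfrac n2-\tfrac52 .
\end{equation}

Suppose that $v$ is finite. Choose a period lattice $L$ of $g_z$ with
$\psi(\co_vP(L))=1$, and let $L^\vee$ be its dual. Put $\beta=1$ if $|b|\le1$
and $\beta=b^{-1}$ otherwise. For small $\epsilon$ and $u\in L$, translation
of $x$ by $\beta u$ multiplies the integrand by $\psi(b\beta(x,u))$.
Averaging over $u$, we find
\[
B_z(b)=\int_{b\beta x\in L^\vee}g_z(x)\psi(bP(x))\,dx .
\]
For $|b|\ge1$, the bound \eqref{eq:Bbound} now follows from
\eqref{eq:weilV}. For $|b|<1$, we get from \eqref{eq:shell} and
\eqref{eq:hyp2} that
\begin{equation}\label{eq:small}
B_z(b)\ll(1+\log|b|^{-1})\,|b|^{5/2-n/2}\ll|b|^{9/4-n/2}.
\end{equation}

At a good place we take $L=L^\vee=\co_v^n$. Then $B_z(b)=1$ for $|b|=1$, and
$|B_z(b)|=|b|^{-n/2}$ for $|b|>1$. For $|b|=q_v^{-j}$ with $j\ge1$,
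\[
|B_z(b)|\le1+4\sum_{i=1}^jq_v^{i(n-1-\lambda)}
\le5^jq_v^{j(n/2-5/2)}\le|b|^{9/4-n/2}.
\]

Suppose that $v$ is infinite. Put $\beta=b$ if $|b|\le1$ and $\beta=1$
otherwise, and split the integral by means of $\chi(\beta x)$ and
$1-\chi(\beta x)$. On the support of the second factor, $\|x\|\gg1$ and
$\|bx\|\gg1$. The gradient of the phase is comparable in length to $bx$. By
Lemma \ref{lem:gauss} (ii), repeated integration by parts replaces the second
integrand by one which is $\ll_NH(x)^{-\lambda}\|bx\|^{-N}$, for any $N$ and
uniformly in $\epsilon$. Dominated convergence gives the existence of the
limit, its independence of $\chi$ and its regularity in $z$. For $|b|\ge1$,
we obtain \eqref{eq:Bbound} by applying \eqref{eq:weilV} to the first part.
For $|b|<1$, summation over dyadic shells gives \eqref{eq:small} for both
parts.

Finally, apply \eqref{eq:weilV} to
$\varphi(x)=\chi(\epsilon x)\psi((x,Q(w)))$. As $\epsilon\to0$, the function
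$\hat\varphi$ is an approximate identity at $-Q(w)$, with constant
$L^1$-norm. Multiplying by $\Phi(w)$ and integrating over $w$, we obtain
\eqref{eq:AB}.
\end{proof}

\begin{cor}\label{cor:F}
We have $A(b)\ll\max(1,|b|)^{-9/4}$. If $v$ is good, the constant is $1$ and
$A=1$ on $\co_v$. The measure $f_*(\Phi\,dw)$ has a bounded density
$F=F_\Phi$. It is rapidly decreasing if $v$ is infinite, compactly supported
if $v$ is finite, and supported in $\co_v$ if $v$ is good.
\end{cor}

\begin{proof}
The bound follows from \eqref{eq:Bbound} and \eqref{eq:AB}, and $A$ is the
Fourier transform of $f_*(\Phi\,dw)$. The rapid decrease follows from
$t^NF_\Phi(t)=F_{f^N\Phi}(t)$. The other statements are clear.
\end{proof}

\begin{prop}\label{prop:C}
Put $\kappa=\lambda+z$ and suppose that $\re\kappa>n$. Then $g_z$ is
integrable, and $B_z$ is a continuous function on $k_v$ which is
$\ll\max(1,|b|)^{-n/2}$. At good places, $B_z=1+O(q_v^{n-1-\re\kappa})$ on
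$\co_v$, uniformly in $v$. The measure $P_*(g_z\,dx)$ has a density $C_z$,
and
\begin{equation}\label{eq:CC}
C_z(t)=|c|^{-1/2}|t|^{n-2-\kappa}C'_z(1/t)\qquad(t\ne0).
\end{equation}
\end{prop}

\begin{proof}
The statements on $g_z$ and $B_z$ follow from \eqref{eq:shell}, Lemma
\ref{lem:gauss} and \eqref{eq:Bbound}. The Fourier transform of
$P_*(g_z\,dx)$ is $B_z$, which is integrable. Let $h\in C_c(k_v^\times)$. By
Lemma \ref{lem:gauss} (i) and the substitution $x=u^*$,
\[
\int g_z(x)h(P(x))\,dx
=|c|^{-1/2}\int g'_z(u)|P(u)|^{\kappa-n}h(P(u)^{-1})\,du .
\]
In terms of densities, this is \eqref{eq:CC}.
\end{proof}

\section{The global zeta function: definition and convergence}\label{sec:g1}

\subsection{A Poisson formula}
The functions of Section \ref{sec:cl} are not Schwartz--Bruhat functions, so
we need a form of the Poisson formula adapted to them. The next lemma is a
variant of the criteria in \cite{We2} and \cite{Ig}.

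\begin{lem}\label{lem:poisson}
For each $v$, let $\varphi_v$ be a continuous function on $k_v$ with
\[
|\varphi_v(b)|\le(1+\epsilon_v)\max(1,|b|_v)^{-9/4},
\]
where $\epsilon_v\ge0$ and $\sum\epsilon_v<\infty$. Suppose that
$|\varphi_v-1|\le\epsilon_v$ on $\co_v$ for almost all $v$. Put
$\check\varphi_v(t)=\int\varphi_v(b)\psi_v(-bt)\,db$. Then the products
$\prod\|\varphi_v\|_1$, $\varphi=\prod\varphi_v$ and
$\check\varphi=\prod\check\varphi_v$ converge absolutely, the last two at
every point of $\A$. For an idele $y$,
\[
\sum_{b\in k}\varphi(yb)=|y|^{-1}\sum_{t\in k}\check\varphi(t/y),
\]
provided that the right side converges absolutely.
\end{lem}

\begin{proof}
For almost all $v$, both $\|\varphi_v\|_1$ and the values of
$\check\varphi_v$ on $\co_v$ are $1+O(\epsilon_v+q_v^{-5/4})$. So the
products converge, and $\varphi$ is continuous and integrable, with Fourier
transform $\check\varphi$. By \eqref{eq:height}, the series
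$\sum_b\varphi(y(b+x))$ converges uniformly for $x$ in a compact subset of
$\A$. It defines a continuous function on $\A/k$ with Fourier coefficients
$|y|^{-1}\check\varphi(t/y)$. We evaluate its Fourier series at $0$.
\end{proof}

\subsection{The zeta integral}
Let $\Phi=\prod\Phi_v\in\cs(\A^m)$. Almost all places are good. From now on,
$A,B_z,C_z,F$ denote the products of the local functions. All definitions
extend to $\cs(\A^m)$ by linearity.

For an idele $a$, put $\Phi_a(w)=\Phi(aw)$. We normalize $d^\times a$ so that
the idele classes of norm one have volume $1$. On $|\A^\times|$ we take the
measure $dx/x$ for a number field, and the counting measure for a function
field.

\begin{defn}
We put
\[
\theta(\Phi)=\sum_{t\in k^\times}F_\Phi(t),\qquad
Z(\Phi,s)=\int_{\A^\times/k^\times}|a|^{4s}\theta(\Phi_a)\,d^\times a .
\]
We define $\theta'$ and $Z'$ in the same way from $f'$.
\end{defn}

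Let $e_+(a)$ be $1$, $\frac12$ or $0$ according as $|a|>1$, $|a|=1$ or
$|a|<1$, and put $e_-=1-e_+$. We write $Z_+(\Phi,s)$ for the above integral
with the factor $e_+(a)$ inserted.

\begin{prop}\label{prop:conv}
The integral $Z(\Phi,s)$ converges absolutely for $\re s>\lambda$. The
function $Z_+(\Phi,s)$ is entire, and it is a polynomial in $q_k^{4s}$ if $k$
is a function field.
\end{prop}

\begin{proof}
By Corollary \ref{cor:F} and Lemma \ref{lem:poisson}, $|F|$ is bounded by a
Schwartz--Bruhat function on $\A$. Hence
$\sum_{t\in k^\times}|F(yt)|\ll_N|y|^{-N}$ for every $N\ge1$. For a function
field, this sum vanishes when $|y|$ is large. It remains to note that
$F_{\Phi_a}(t)=|a|^{4-m}F_\Phi(a^4t)$.
\end{proof}

\section{The global zeta function: functional equation and principal part}
\label{sec:g2}

\subsection{The outer summations}

\begin{prop}\label{prop:outer}
For every idele $a$,
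\[
\theta(\Phi_a)=|a|^{-m}\hat\Phi(0)-|a|^{4-m}F(0)
+|a|^{2n-m}\sum_{b\in k^\times}B_0(a^4b).
\]
\end{prop}

\begin{proof}
Lemma \ref{lem:poisson} applies to $\varphi=A$ and gives
\[
\theta(\Phi)+F(0)=\hat\Phi(0)+\sum_{b\in k^\times}A(b).
\]
By \eqref{eq:AB} and the product formulas for $|\cdot|$ and $\gamma$, we have
$A(-1/b)=B_0(b)$ for $b\in k^\times$. This proves the case $a=1$. If we
replace $\Phi$ by $\Phi_a$, then $G(x)$ becomes $|a|^{-m}G(a^{-2}x)$, and so
$B_0(b)$ becomes $|a|^{2n-m}B_0(a^4b)$.
\end{proof}

\subsection{The middle summations}
For an idele $y$ and $\re z\ge0$, put $\kappa=\lambda+z$ and
\[
D_z(y)=\sum_{b\in k^\times}B_z(yb)
-|y|^{\kappa-n}\sum_{b\in k^\times}B'_z(b/y).
\]
By \eqref{eq:Bbound}, the product formula and \eqref{eq:height}, both series
converge absolutely and locally uniformly in $(y,z)$. So $D_z(y)$ is
continuous on $\re z\ge0$ and holomorphic on $\re z>0$. By \eqref{eq:AB},
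$D_0(y)$ is continuous in $y$.

\begin{prop}\label{prop:middle}
If $\re\kappa>n$, then
\[
D_z(y)=-B_z(0)+|y|^{-1}C_z(0)+|y|^{\kappa-n}B'_z(0)-|y|^{\kappa-n+1}C'_z(0).
\]
\end{prop}

\begin{proof}
By Propositions \ref{prop:B} and \ref{prop:C}, the local factors of $B_z$ and
$B'_z$ satisfy the hypotheses of Lemma \ref{lem:poisson}. We have
$|C_{z,v}|\le\|B_{z,v}\|_1$, and likewise for $C'_{z,v}$. Together with
\eqref{eq:CC}, this gives
\[
|C_{z,v}(t)|,\ |C'_{z,v}(t)|\le c_v\max(1,|t|_v)^{n-2-\re\kappa},
\]
with $\prod c_v$ convergent. Since $\re\kappa-n+2>2$, the proviso of Lemma
\ref{lem:poisson} holds by \eqref{eq:height}. Therefore
\[
\sum_{b\in k}B_z(yb)=|y|^{-1}\sum_{t\in k}C_z(t/y),\qquad
\sum_{b\in k}B'_z(b/y)=|y|\sum_{t\in k}C'_z(ty).
\]
On the other hand, the product of \eqref{eq:CC} over all places gives
$C_z(t/y)=|y|^{\kappa-n+2}C'_z(y/t)$ for $t\in k^\times$. Hence
\[
\sum_{t\in k^\times}C_z(t/y)=|y|^{\kappa-n+2}\sum_{t\in k^\times}C'_z(ty).
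\]
We eliminate the sums over $t\in k^\times$ from these three identities.
\end{proof}

If $m>4n$, we may take $z=0$ here. Otherwise the four terms need not be
defined at $z=0$, and we argue with their sum.

\begin{prop}\label{prop:limit}
The function $D_0(y)$ is a linear combination of the functions
$|y|^e(\log|y|)^j$. Here $e$ occurs in the list
$0,\,-1,\,\lambda-n,\,\lambda-n+1$, and $j$ is less than the number of times
it occurs.
\end{prop}

\begin{proof}
For an idele $u$, let $\tau_u$ be the operator of translation $y\mapsto uy$.
If $\re z$ is large, Proposition \ref{prop:middle} shows that $D_z(y)$ depends
only on $|y|$, and that
\[
(\tau_u-1)(\tau_u-|u|^{-1})(\tau_u-|u|^{\kappa-n})
(\tau_u-|u|^{\kappa-n+1})D_z=0 .
\]
Both assertions are identities between holomorphic functions of $z$. They
therefore hold for $\re z>0$, and by continuity for $z=0$.

If $|u|\ne1$, the second identity is a linear recurrence. It shows that $D_0$
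agrees on $|u|^\Z$ with exactly one function of the stated form. This settles
the function field case. For a number field, we replace $|u|$ by $|u|^{1/N!}$
for $N=1,2,\dots$. By uniqueness the function obtained does not change, and
we conclude by the continuity of $D_0$.
\end{proof}

\subsection{The summation formula}

\begin{thm}\label{thm:sum}
For $\Phi\in\cs(\A^m)$ and every idele $a$,
\[
\theta(\Phi_a)=|a|^{-m}\theta'((\hat\Phi)_{1/a})+R_\Phi(|a|),
\]
where
\[
R_\Phi(|a|)=|a|^{-m}\hat\Phi(0)-\Phi(0)+|a|^{-4}F'(0)-|a|^{4-m}F(0)
+|a|^{2n-m}D_0(a^4)
\]
and $D_0$ has the form given in Proposition \ref{prop:limit}. In particular,
if $m>4n$, then
\[
\sum_{t\in k}F(t)+\Phi(0)+B_0(0)+C'_0(0)
=\sum_{t\in k}F'(t)+\hat\Phi(0)+B'_0(0)+C_0(0).
\]
\end{thm}

\begin{proof}
Proposition \ref{prop:outer} for $(S',\hat\Phi)$ and $a^{-1}$ gives
\[
|a|^{-m}\theta'((\hat\Phi)_{1/a})=\Phi(0)-|a|^{-4}F'(0)
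+|a|^{-2n}\sum_{b\in k^\times}B'_0(a^{-4}b).
\]
We subtract this from the formula for $\theta(\Phi_a)$. The last assertion is
the case $a=1$, by Proposition \ref{prop:middle}.
\end{proof}

\subsection{The principal part formula}
Put
\[
\Delta(s)=\int_{\A^\times/k^\times}e_-(a)|a|^s\,d^\times a\qquad(\re s>0).
\]
This equals $1/s$ for a number field, and
$\frac12(1+q_k^{-s})/(1-q_k^{-s})$ for a function field. In both cases its
continuation is an odd function of $s$. For a function field, statements on
poles are understood modulo the period of $q_k^{4s}$.

\begin{thm}\label{thm:main}
Let $k$ be a global field with ${\rm char}(k)\ne2$. Assume \eqref{eq:hyp} and
\eqref{eq:cliff}, and let $\Phi\in\cs(\A^m)$.
\begin{enumerate}[{\rm(i)}]
\item The function $Z(\Phi,s)$ continues meromorphically to $\C$ and
satisfies
\[
Z(\Phi,s)=Z'(\hat\Phi,\lambda-s).
\]
If $k$ is a function field, it is a rational function of $q_k^{4s}$.
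\item It has at most simple poles at $0,1,\lambda-1,\lambda$, and at most
double poles at $\frac n2-1,\frac n2,\lambda-\frac n2,\lambda-\frac n2+1$. It
has no other poles.
\item If $m>4n$, then $Z(\Phi,s)-Z_+(\Phi,s)-Z'_+(\hat\Phi,\lambda-s)$ equals
\begin{align*}
&\hat\Phi(0)\Delta(4s-m)-\Phi(0)\Delta(4s)\\
&\quad+F'(0)\Delta(4s-4)-F(0)\Delta(4s-m+4)\\
&\quad+B'_0(0)\Delta(4s-2n)-B_0(0)\Delta(4s-m+2n)\\
&\quad+C_0(0)\Delta(4s-m+2n-4)-C'_0(0)\Delta(4s-2n+4).
\end{align*}
The first two lines give the polar parts at $0,1,\lambda-1,\lambda$ also when
$m\le4n$.
\end{enumerate}
\end{thm}

\begin{proof}
We follow Tate's argument \cite{Ta}. Insert $1=e_++e_-$ in the definition of
$Z$, and apply Theorem \ref{thm:sum} to the second part. For large $\re s$ we
get
\[
Z(\Phi,s)=Z_+(\Phi,s)+Z'_+(\hat\Phi,\lambda-s)+I(s),
\]
where
\[
I(s)=\int_{\A^\times/k^\times}e_-(a)|a|^{4s}R_\Phi(|a|)\,d^\times a .
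\]
A term $x^{-4\sigma}(\log x)^j$ of $R_\Phi(x)$ contributes
$\Delta^{(j)}(4s-4\sigma)$ to $I(s)$. By Proposition \ref{prop:limit}, the
terms coming from $D_0$ have $j\le1$, and $\sigma$ is one of the last four
numbers in (ii). By \eqref{eq:hyp}, these lie in
$[\frac32,\lambda-\frac32]$. This proves the continuation, the rationality
and (ii). With Proposition \ref{prop:middle} it also proves (iii).

By Theorem \ref{thm:sum} with $a^{-1}$ in place of $a$, the remainder for
$(S',\hat\Phi)$ is $-x^{-m}R_\Phi(1/x)$. So the term of
$Z'(\hat\Phi,\lambda-s)$ corresponding to the one above is
$-(-1)^j\Delta^{(j)}(4\sigma-4s)$. This equals $\Delta^{(j)}(4s-4\sigma)$,
because $\Delta$ is odd. The functional equation follows.
\end{proof}

\section{The Dirichlet series}\label{sec:ds}

We return to $k=\Q$ and the form \eqref{eq:form}. We take the standard
character $\psi$, with $\psi_\infty(x)=e(x)=e^{2\pi ix}$. By the product
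formula, $\theta$ does not change when $f$ is multiplied by an element of
$\Q^\times$. So we may use $\tP$ in place of $f=f'$ in the definitions of
$\theta$ and $Z$.

\subsection{The local functional equation}
For a Schwartz function $\Psi$ on $\R^m$, put
\[
\zeta_\pm(\Psi,s)=\int_{\pm\tP>0}|\tP(w)|^s\Psi(w)\,dw .
\]

\begin{prop}[Kogiso--Sato \cite{KS}]\label{prop:KS}
These integrals continue meromorphically to $\C$, and
\[
\begin{pmatrix}\zeta_+(\hat\Psi,s-\lambda)\\
\zeta_-(\hat\Psi,s-\lambda)\end{pmatrix}
=\Gamma_*(s)\;{}^tU(s)
\begin{pmatrix}\zeta_+(\Psi,-s)\\ \zeta_-(\Psi,-s)\end{pmatrix}.
\]
\end{prop}

To compare with \cite{KS}, add the integrals belonging to components of
$\{P\ne0\}$ with the same sign. The gamma matrix of $\tP$ is the product of
the gamma matrices of $P$ at $s-\lambda$ and at $s-\frac n2$, with the indices
$\gamma(S(x))$ inserted between them. The trigonometric part of the gamma
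matrix of $P$ is, by \cite{GS},
\[
N(s)=\begin{pmatrix}-\sin\pi(s+\frac q2)&\sin\frac{\pi p}2\\[2pt]
\sin\frac{\pi q}2&-\sin\pi(s+\frac p2)\end{pmatrix}.
\]
By Lemma \ref{lem:alg}, the indices are $1$ and $\lambda$ is even. One then
checks that $N(s)N(s-\frac n2)=\sin\pi s\cdot{}^tU(s)$.

\subsection{Proof of Theorem \ref{thm:intro}}
Let $\Phi$ be the product of $\Psi$ and the characteristic function of
$\hat\Z^m$. The latter is its own Fourier transform. Its local densities are
the factors of $M(t)$. So, by Corollary \ref{cor:F} and Lemma
\ref{lem:poisson}, the product $M(t)$ converges absolutely and is bounded in
$t$. For $\re s>\lambda$ we have
\begin{equation}\label{eq:unfold}
\begin{split}
Z(\Phi,s)&=\sum_{t\ne0}M(t)\int_0^\infty a^{4s+4-m}F_\Psi(a^4t)\frac{da}a\\
&=\frac14\sum_\pm\xi_\pm(s)\,\zeta_\pm(\Psi,s-\lambda).
\end{split}
\end{equation}

Let $\eta$ be a sign taken by $\tP$, and let $s_0\in\C$. Choose
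$\Psi\in C_c^\infty(\{\eta\tP>0\})$ such that the entire function
$\zeta_\eta(\Psi,s-\lambda)$ does not vanish at $s_0$. By \eqref{eq:unfold}
and Theorem \ref{thm:main}, $\xi_\eta$ is meromorphic, and its order at $s_0$
is that of $Z(\Phi,s)$. The residue of $Z(\Phi,s)$ at $\lambda$ is
$\frac14\int\Psi$, so that of $\xi_\eta$ is $1$. Since $\Phi(0)=F(0)=0$, there
is no pole at $0$ or at $\lambda-1$.

Suppose that $m>4n$. By Lemma \ref{lem:alg} (iii), the measure
$Q_*(\Psi\,dw)$ has a smooth density, with compact support not containing
$0$. Hence $G_\Psi$ is a Schwartz function with integral $0$, and $B_0(0)=0$.
The real factor of $C_0$ is rapidly decreasing, so \eqref{eq:CC} gives
$C'_0(0)=0$. The assertion on the poles now follows from Theorem
\ref{thm:main} (iii).

Finally, we insert \eqref{eq:unfold} in $Z(\Phi,\lambda-s)=Z(\hat\Phi,s)$ and
apply Proposition \ref{prop:KS} to the right side. Dividing by
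$\zeta_\eta(\Psi,-s)$, we obtain the row of the functional equation which
belongs to $\eta$. \qed

\section{The density theorem}\label{sec:dt}

We keep the notation of Section \ref{sec:ds} and assume that $m>4n$. Fix
$\Psi\in C_c^\infty(\R^m)$. For $X\ge1$ and $\alpha\in\R^n$, put
\[
T(\alpha)=\sum_{w\in\Z^m}\Psi(w/X)\,e(S(\alpha)[w]).
\]
Let $N_X(\alpha)$ be the number of $(h,l)\in\Z^m\times\Z^m$ with $\|h\|\le X$
and $\|2S(\alpha)h+l\|\le X^{-1}$. We use two estimates of Birch
\cite[\S\S2--4]{Bi}. They are proved there for sums over boxes, and carry
over to $T$ by partial summation.
\begin{enumerate}[(a)]
\item $|T(\alpha)|^2\ll_\epsilon X^{m+\epsilon}N_X(\alpha)$.
\item For each small $\eta>0$ there is $\delta>0$ such that
$T(\alpha)\ll X^{m-\delta}$, unless $\|\alpha-a/d\|\le X^{\eta-2}$ for some
$a\in\Z^n$ and $1\le d\le X^\eta$.
\end{enumerate}
For (b) one needs only that the Jacobian matrix of the forms $S_i[w]$ has
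rank $n$ at some point. This holds by Lemma \ref{lem:alg} (iii), since
$f\ne0$ by Corollary \ref{cor:F}.

\subsection{A mean value estimate}
Bounds for quadratic exponential sums in terms of orbits of lattices are well
known; see for example G\"otze \cite{Go}. In our case the orbit is a full
horosphere of a spin group, so Margulis's thickening argument applies.

\begin{lem}\label{lem:mean}
If $0<\beta<2n/m$, then $\int_{[0,1]^n}N_X(\alpha)^\beta\,d\alpha\ll_\beta1$.
\end{lem}

\begin{proof}
Give $\Q\oplus V\oplus\Q$ the quadratic form $P(x)+yy'$, and let $\cg$ be its
spin group. For $u=(y,x,y')$, put
\[
\sigma(u)=\begin{pmatrix}y&S'(x)\\S(x)&-y'\end{pmatrix},\qquad
\sigma'(u)=\begin{pmatrix}y'&S'(x)\\S(x)&-y\end{pmatrix}.
\]
Then $\sigma'(u)\sigma(u)=\sigma(u)\sigma'(u)=P(x)+yy'$. So
$u_1u_2\mapsto\sigma'(u_1)\sigma(u_2)$ defines a representation of the even
Clifford algebra on $\Q^{2m}$. Over $\C$, its restriction to $\cg$ is a sum of
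spin or half-spin representations.

Let $u_0=(1,0,0)$ and $u_0'=(0,0,1)$. The elements
$a_X=X^{-1}u_0'u_0+Xu_0u_0'$ and $\nu(\alpha)=1-2u_0\alpha$ of $\cg(\R)$ act
by
\[
\begin{pmatrix}X^{-1}&0\\0&X\end{pmatrix},\qquad
\begin{pmatrix}1&0\\2S(\alpha)&1\end{pmatrix}.
\]
Let $\mathcal N(g)$ be the number of points of $g\Z^{2m}$ in $[-1,1]^{2m}$.
Then $N_X(\alpha)=\mathcal N(a_X\nu(\alpha))$. The function $\mathcal N$ is
right invariant under an arithmetic subgroup $\Gamma$. It changes by a bounded
factor under left multiplication by the elements of a compact set.

We claim that $\mathcal N^\beta$ is integrable on $\cg(\R)/\Gamma$. Let
$\tau=(\tau_1,\dots,\tau_r)$ be the standard coordinates on the Lie algebra of
a maximal $\Q$-split torus, so that $r\le\frac n2+1$. The sum of the positive
roots, with multiplicities, is $2\rho(\tau)=\sum(n+2-2i)\tau_i$. By reduction
theory \cite{Bo}, it suffices to show that
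\begin{equation}\label{eq:siegel}
\int\mathcal N(\exp(-\tau)g_0)^\beta e^{-2\rho(\tau)}\,d\tau<\infty
\end{equation}
for each $g_0\in\cg(\Q)$, the integral being over the positive chamber.

The $2m$ weights have the form $\frac12\sum\pm\tau_i$. Let $E(\tau)$ be the
mean of $|\sum\pm\tau_i|$ over these weights. The lattice $g_0\Z^{2m}$ is
commensurable with a sum of lattices in the weight spaces, and the weights
add up to zero. Hence
\[
\mathcal N(\exp(-\tau)g_0)\ll e^{mE(\tau)/2}.
\]

The extremal rays of the chamber are spanned by vectors $\tau$ whose first
$j$ coordinates are $\pm1$ and whose other coordinates vanish. For such a
vector, $2\rho(\tau)=j(n+1-j)$. Since $n+2\ge7$, any three of the signs in the
weights are independent and uniformly distributed. So $E(\tau)=1,1,\frac32$
for $j=1,2,3$, and $E(\tau)\le\sqrt j\le j/2$ for $j\ge4$. As
$n+1-j\ge n/2$, we have $nE(\tau)\le2\rho(\tau)$ in every case. Since $E$ is
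sublinear, this inequality holds on the whole chamber. It gives
\eqref{eq:siegel} for $\beta<2n/m$.

The elements $\nu(\alpha)$ form the full unipotent subgroup expanded by
conjugation with $a_X$. Let $\Omega$ be a compact neighborhood of $1$ in the
opposite parabolic subgroup. Then $a_X\Omega a_X^{-1}$ stays bounded for
$X\ge1$, and so
\[
\int_{[0,1]^n}\mathcal N(a_X\nu(\alpha))^\beta d\alpha
\ll\int_{\Omega\,\nu([0,1]^n)}\mathcal N(a_Xg)^\beta dg
\ll\int_{\cg(\R)/\Gamma}\mathcal N(a_Xg)^\beta dg .
\]
The last integral is finite and independent of $X$.
\end{proof}

\subsection{The system of quadratic forms}
Put $\mathbf q(w)=(S_1[w],\dots,S_n[w])$. For $\alpha\in(\Q/\Z)^n$ and
$\vartheta\in\R^n$, let
\[
c(\alpha)=\int_{\hat\Z^m}e(S(\alpha)[w])\,dw,\qquad
J(\vartheta)=\int_{\R^m}\Psi(w)e(S(\vartheta)[w])\,dw .
\]
Up to a scaling of the variable, $J$ is the real Gauss transform and $c$ is
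the product of the $\ell$-adic ones. Since $\lambda>n$, Lemma \ref{lem:gauss}
and \eqref{eq:shell} show that $\sum|c(\alpha)|$ and $\int|J|$ are finite.
Hence the image under $\mathbf q$ of the Haar measure of $\hat\Z^m$ has a
density $\mathfrak S$ on $\hat\Z^n$. Likewise $\mathbf q_*(\Psi\,dw)$ has a
compactly supported density $\mathfrak I$ on $\R^n$.

\begin{prop}\label{prop:system}
As $X\to\infty$, uniformly in $x\in\Z^n$,
\[
\sum_{\mathbf q(w)=x}\Psi(w/X)
=X^{m-2n}\bigl(\mathfrak S(x)\mathfrak I(x/X^2)+o(1)\bigr).
\]
\end{prop}

\begin{proof}
The left side is $\int_{[0,1]^n}T(\alpha)e(-\alpha\cdot x)\,d\alpha$. Fix a
small $\eta<1/(2n+3)$, and call the exceptional set in (b) the major arcs. Let
$0<\beta<2n/m$, so that $2\beta<1$. By (a), (b) and Lemma \ref{lem:mean}, the
integral of $|T|$ over the minor arcs is
\[
\ll X^{(m-\delta)(1-2\beta)}X^{(m+\epsilon)\beta}
=X^{m-m\beta-\delta(1-2\beta)+\epsilon\beta}.
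\]
Since $4n/m<1$, this is $o(X^{m-2n})$ if $\beta$ is close to $2n/m$ and
$\epsilon$ is small.

For large $X$ the major arcs are disjoint, and their total measure is
$\ll X^{(2n+1)\eta-2n}$. On them, splitting $w$ into residue classes modulo
$d$ gives
\[
T(a/d+\vartheta)=X^mc(a/d)J(X^2\vartheta)+O(X^{m-1+2\eta}).
\]
The error contributes $o(X^{m-2n})$. By the absolute convergence noted above,
we may extend the sum over $a/d$ and the integral over $\vartheta$ to their
full ranges, with an error $o(X^{m-2n})$ independent of $x$. Fourier inversion
then gives the result.
\end{proof}

\subsection{Proof of Theorem \ref{thm:density}}
The form $P$ is diagonal in $n\ge5$ variables. So the classical circle method
(see \cite{Da}) gives
\begin{equation}\label{eq:quadric}
\lim_{Y\to\infty}Y^{2-n}\sum_{x\in\Z^n,\ P(x)=t}h(x)I(x/Y)
=\mu_t(h)\,\mu_\infty(I)
\end{equation}
for $h$ locally constant on $\hat\Z^n$ and $I\in C_c^\infty(\R^n)$. Here
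$\mu_t(h)$ is the density of $P_*(h\,dx)$ at $t$, and $\mu_\infty(I)$ is the
density of $P_*(I\,dx)$ at $0$, for the standard measures $dx$. In
particular, there are $O(Y^{n-2})$ solutions with $\|x\|\le Y$. By uniform
approximation, \eqref{eq:quadric} extends to continuous $h$ and to continuous
$I$ with compact support.

We have $\tP=P\circ\mathbf q$. Sum the formula of Proposition
\ref{prop:system} over the $O(X^{2n-4})$ solutions of $P(x)=t$ with
$\|x\|\ll X^2$, and apply \eqref{eq:quadric} with $Y=X^2$. We find that the
limit on the left side of Theorem \ref{thm:density} is
$\mu_t(\mathfrak S)\mu_\infty(\mathfrak I)$. The measure
$P_*(\mathfrak S\,dx)$ is the image of the Haar measure of $\hat\Z^m$ under
$\tP$, so $\mu_t(\mathfrak S)=M(t)$. In the same way,
$\mu_\infty(\mathfrak I)$ is the density of $\tP_*(\Psi\,dw)$ at $0$. \qed

\begin{cor}
Suppose that $m>4n$ and that $\tP$ takes both signs on $\R^m$. Then a nonzero
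integer is a value of $\tP$ on $\Z^m$ if and only if it is a value of $\tP$ on
$\Z_\ell^m$ for every prime $\ell$.
\end{cor}

\begin{proof}
Suppose that $t\ne0$ is a value on every $\Z_\ell^m$. The hypersurface
$\tP=t$ is smooth, so each factor of $M(t)$ is positive. By absolute
convergence, $M(t)>0$. The form $\tP$ changes sign in the unit ball, so the
subset of the ball where $|\tP|<\epsilon$ has measure $\gg\epsilon$. We apply
Theorem \ref{thm:density} with $\Psi\ge0$ equal to $1$ on that ball.
\end{proof}

\end{document}
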